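\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\C{{\mathbb C}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\bP{{\mathbb P}}\def\bA{{\mathbb A}}\def\bE{{\mathbb E}}\def\bH{{\mathbb H}}
\def\cO{{\mathscr O}}\def\cH{{\mathscr H}}\def\cK{{\mathscr K}}
\def\cL{{\mathscr L}}\def\cM{{\mathscr M}}\def\cN{{\mathscr N}}
\def\cQ{{\mathscr Q}}
\def\reg{\mathrm{reg}}\def\NF{\mathrm{NF}}\def\NS{\mathrm{NS}}
\def\Ext{\mathrm{Ext}}\def\Hom{\mathrm{Hom}}\def\Coker{\mathrm{Coker}}
\def\MHS{\mathrm{MHS}}\def\ex{\mathrm{ex}}\def\Image{\mathrm{Im}\,}
\def\lra{\longrightarrow}\def\ot{\otimes}
\def\wt#1{\widetilde{#1}}\def\ol#1{\overline{#1}}

\begin{document}
\title{A short proof of Asakura's regulator formula\\
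for $K_1$ of elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
For a smooth complex projective surface $X$, the Beilinson regulator
\[
\reg:H^3_\cM(X,\Q(2))\lra\Ext^1_\MHS(\Q,H^2(X,\Q(2)))
\]
attaches to an element of $K_1(X)^{(2)}$ a linear form on $F^1H^2(X,\C)$,
defined up to periods. When $X$ is an elliptic surface, every $1$-cycle
$\gamma$ on the union $D$ of the multiplicative fibers gives such an element
$\xi_\gamma$. Asakura \cite[Thm.~4.4]{A1} expressed $\reg(\xi_\gamma)$
through integrals of certain rational $2$-forms, called \emph{good}, over
Lefschetz thimbles. His formula contains an extra term, which he proved to
be zero for fibers of type $\mathrm I_1$. He then obtained elements over
$\Q$, on surfaces of unbounded geometric genus, which are \emph{regulator
indecomposable}: their regulators do not come from $\C^\times\ot\NS(X)$.
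We give a short proof of the formula, with vanishing extra term for all
multiplicative fibers, and of this application.

\medskip

The proof in \cite{A1} starts from the mixed Hodge structure of the pair
$(X,D)$. It analyzes the de Rham cohomology of the open pieces of the
fibration, bounds the poles of good forms by explicit formulas for the
Gauss-Manin connection, and compares two relative classes by a calculation
with \v Cech cocycles. The method was carried over to fibers of higher genus
in \cite{A2}, and the appendix of \cite{AO} is a condensed account of it.
The removal of the extra term for reducible fibers belongs to these later
papers; only the proof below is claimed to be new. For the description of
the Hodge filtration of an elliptic surface by forms of the second kind, see
also Cox-Zucker \cite{CZ}, Stiller \cite{St2} and Shepherd-Barron \cite{SB}.
Computing direct images of $1$-forms from the Kodaira-Spencer map is a
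familiar device; it occurs in \cite{Sa} and, away from the singular fibers,
in \cite[Lem.~3.5]{A1}.

Our argument consists in solving one $\bar\partial$-equation \emph{across}
the multiplicative fibers. Let $\alpha$ be a closed form of type
$(2,0)+(1,1)$ whose integrals over the zero section and over all fiber
components vanish. Delete the additive fibers, and the smooth fibers at which
the Kodaira-Spencer map is zero. We show that on the remaining open set,
which contains $D$,
\[
\alpha=\omega+d\eta,\qquad
\omega\text{ a holomorphic $2$-form},\quad \eta\text{ a smooth $(1,0)$-form}.
\]
The current which represents the regulator kills $d\eta$ by Stokes' theorem,
and its value on $\omega$ is the integral over a chain bounded by $\gamma$.
This is the formula. The same equation shows that good forms have no pole
along $D$ and no extra term. Neither \v Cech cocycles nor Gauss-Manin
matrices are needed, even in the example.

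\medskip

In \S\ref{reg-sect} we recall Levine's general description of the regulator,
which takes the place of the general description quoted in
\cite[Thm.~2.1]{A1}. The equation above is solved in \S\ref{ell-sect}, where
we also check that the resulting forms $\omega$ are exactly the good ones.
The formula is Thm.~\ref{main} in \S\ref{comp-sect}, and the application is
in \S\ref{ex-sect}. We use standard mixed Hodge theory \cite{D} and Kodaira's
theory of elliptic fibrations \cite[Ch.~V]{BHPV}, but no result of
\cite{A1}, \cite{A2} or \cite{AO}.

\section{The regulator on $H^3_\cM(X,\Q(2))$ as a current}\label{reg-sect}
Sheaves are taken in the analytic topology, and chains are piecewise smooth.
Chains and singular (co)homology have rational coefficients unless others
are shown.

Let $X$ be a smooth projective surface over $\C$. Poincar\'e duality gives
\begin{equation}\label{ext}
\Ext^1_\MHS(\Q,H^2(X,\Q(2)))=\frac{H^2(X,\C)}{F^2+H^2(X,\Q(2))}
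\cong\frac{\Hom(F^1H^2(X,\C),\C)}{H_2(X)} .
\end{equation}
Let $\xi=\sum m_k[g_k,D_k]\in H^3_\cM(X,\Q(2))$. Here $m_k\in\Q$, $g_k$ is a
nonconstant rational function on the normalization $\wt D_k$ of an
irreducible curve $D_k\subset X$, and $\sum m_k\,\mathrm{div}(g_k)=0$ on $X$.
Orient $\gamma_k=g_k^{-1}[0,\infty]$ from the zeros to the poles, and take
$0<\arg g_k<2\pi$ off $\gamma_k$. The image $\gamma$ of $\sum m_k\gamma_k$
in $X$ is a $1$-cycle.

\begin{thm}[{Levine \cite{L}; see \cite[Ex.~4.5]{KLM}}]\label{levine}
Let $\Gamma$ be a $2$-chain with $\partial\Gamma=\gamma$. Up to a universal
sign, $\reg(\xi)$ is represented in \eqref{ext} by the functional
\[
R_\Gamma(\alpha)=\int_\Gamma\alpha
+\frac1{2\pi i}\sum_km_k\int_{\wt D_k-\gamma_k}(\log g_k)\,\alpha
\]
on closed smooth forms $\alpha$ of type $(2,0)+(1,1)$.
\end{thm}

\begin{lem}\label{stokes}
Let $V\subset X$ be an open set containing $\Gamma$ and the $D_k$. Suppose
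that $\alpha|_V=\omega+d\eta$, where $\omega$ is a holomorphic $2$-form and
$\eta$ is a smooth $(1,0)$-form. Then $R_\Gamma(\alpha)=\int_\Gamma\omega$.
\end{lem}
\begin{proof}
Forms of type $(2,0)$ vanish on curves. Hence
$(\log g_k)\alpha=d((\log g_k)\eta)$ on $\wt D_k-\gamma_k$. The logarithm
jumps by $2\pi i$ across $\gamma_k$, and circles of radius $\epsilon$ about
the zeros and poles of $g_k$ contribute $O(\epsilon|\log\epsilon|)$. So the
integral of this form is $-2\pi i\int_{\gamma_k}\eta$ by Stokes' theorem, and
$R_\Gamma(\alpha)=\int_\Gamma\alpha-\int_{\partial\Gamma}\eta
=\int_\Gamma\omega$.
\end{proof}

\section{Elliptic surfaces and good $2$-forms}\label{ell-sect}
\subsection{Notation}\label{not-sect}
Let $f:X\to C$ be a relatively minimal elliptic surface over $\C$, with a
section $e$ and at least one multiplicative fiber. In particular its
$j$-invariant is not constant. We write $X_t=f^{-1}(t)$.
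\begin{itemize}
\item $D=f^{-1}(T_m)$ and $E=f^{-1}(T_a)$ are the unions of the
multiplicative and of the additive fibers, and $\nu:\wt D\to D$ is the
normalization. Put $T=T_m\cup T_a$, $S=C-T$ and $U=f^{-1}(S)$.
\item $\NF\subset H^2(X)\cong H_2(X)$ is the span of $e(C)$ and the
components of the fibers, and $H=\NF^\perp$. Since $\NF$ contains a class of
positive square, the Hodge index theorem gives $H^2(X)=\NF\oplus H$.
We write $F^1H$ for $F^1(H\ot\C)$.
\item $X'\to X$ is a sequence of blow-ups over $E$ after which the reduced
additive fibers have simple normal crossings. Its map to $C$ is again denoted
by $f$. Put $Z=X'-U$ and
\[
\Omega^1_f=\Omega^1_{X'}(\log Z)/f^*\Omega^1_C(\log T),\qquad
\Omega^\bullet_f=[\cO_{X'}\to\Omega^1_f].
\]
\item $\cH=R^1f_*\Omega^\bullet_f$, $\cH^{1,0}=f_*\Omega^1_f$ and
$\cH^{0,1}=R^1f_*\cO_{X'}$. The sheaves $R^qf_*\Omega^p_f$ are locally free
\cite[(2.11)]{Ste}, and $\cH$ is an extension of the line bundle $\cH^{0,1}$
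by the line bundle $\cH^{1,0}$.
\item The Gauss-Manin connection $\nabla:\cH\to\Omega^1_C(\log T)\ot\cH$ is
the connecting map of
\begin{equation}\label{gm}
0\lra f^*\Omega^1_C(\log T)\ot\Omega_f^{\bullet-1}\lra
\Omega^\bullet_{X'}(\log Z)\lra\Omega^\bullet_f\lra0 .
\end{equation}
It induces the $\cO_C$-linear Kodaira-Spencer map
$\ol\nabla:\cH^{1,0}\to\Omega^1_C(\log T)\ot\cH^{0,1}$, which is the
connecting map of the degree one part of \eqref{gm}.
\item $S^o\subset S$ is the set where $\ol\nabla$ is bijective, and
$B=S^o\cup T_m$. Put $U^o=f^{-1}(S^o)$ and $V=f^{-1}(B)$. In \cite{A1}, $B$
and $V$ are written $\ol{S^o}$ and $\ol{U^o}$.
\end{itemize}
Over $C-T_a$, the sheaf $\Omega^1_f$ is the relative dualizing sheaf. There,
integration along the fibers identifies $R^1f_*\Omega^1_f$ with $\cO$ and
makes $\cH^{0,1}$ dual to $\cH^{1,0}$. The next lemma is classical.

\begin{lem}\label{ks}
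The set $S-S^o$ is finite, and $\ol\nabla$ is bijective over all of $B$.
\end{lem}
\begin{proof}
If a local generator $\varpi$ of $\cH^{1,0}$ has periods $1$ and $\tau$, then
$\langle\ol\nabla\varpi,\varpi\rangle=\pm d\tau$. Let $t$ be a local
coordinate centered at a fiber of type $\mathrm I_b$, $b\ge1$. A generator of
$\cH^{1,0}$ has nonzero residues at the nodes, so its period on the vanishing
cycle is a unit, which we normalize to be $1$. Then
$\tau-\frac b{2\pi i}\log t$ is holomorphic, and $d\tau$ generates
$\Omega^1_C(\log T)$. Thus $\ol\nabla$ is bijective at $T_m$. Being a nonzero
map of line bundles on $C$, it has finitely many zeros.
\end{proof}

\subsection{A $\bar\partial$-equation on $V$}
\begin{prop}\label{key}
Let $\alpha$ be a closed smooth form of type $(2,0)+(1,1)$ on $X$ whose class
lies in $F^1H$. Then $\alpha|_V=\omega+d\eta$ for a holomorphic $2$-form
$\omega$ and a smooth $(1,0)$-form $\eta$ on $V$.
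\end{prop}
\begin{proof}
It suffices to show that the Dolbeault class $a\in H^1(V,\Omega^1_V)$ of
$\alpha^{1,1}$ is zero. Indeed, if $\alpha^{1,1}=\bar\partial\eta$ on $V$,
then $\alpha-d\eta$ is closed of type $(2,0)$, hence holomorphic.

Put $\cN=\Omega^1_V(\log D)(-D)$. At a node $xy=0$ of $D$ it is generated by
$y\,dx$ and $x\,dy$, and at a smooth point $x=0$ by $dx$ and $x\,dy$. This
gives the first of the exact sequences
\begin{gather}
0\lra\cN\lra\Omega^1_V\lra\nu_*\Omega^1_{\wt D}\lra0,\label{seq1}\\
0\lra f^*\Omega^1_B\lra\cN\lra\Omega^1_f(-D)\lra0.\label{seq2}
\end{gather}
The second is the degree one part of \eqref{gm} tensored with
$\cO_V(-D)=f^*\cO_B(-T_m)$. By the projection formula its connecting map is
a twist of $\ol\nabla$, and so is bijective by Lem.~\ref{ks}. Therefore
\[
f_*\cN=\Omega^1_B,\qquad
R^1f_*\cN\hookrightarrow R^1f_*(\Omega^1_f(-D))=\cO_B(-T_m).
\]

The integrals of $\alpha$ over the components of $\wt D$ vanish, so
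\eqref{seq1} lifts $a$ to a class $\wt a\in H^1(V,\cN)$. The image of $\wt a$
in $H^0(B,R^1f_*\cN)$ is a holomorphic function whose value at $t\in S^o$ is
$\int_{X_t}\alpha=0$. By the Leray sequence, $\wt a$ comes from some
$b\in H^1(B,\Omega^1_B)$, and then $a=f^*b$. Finally $b=e^*a$ is the
restriction of the class of $e^*\alpha$ in $H^1(C,\Omega^1_C)$, which is zero
because $\int_{e(C)}\alpha=0$.
\end{proof}

\subsection{Comparison with good forms}\label{good-sect}
We recall the definition from \cite[\S3.4]{A1}. Since $\ol\nabla$ is
injective, so is $\nabla:\cH^{1,0}\to\Omega^1_C(\log T)\ot\cH$. Let $\cQ$ be
its cokernel. Over $S^o$, where $\ol\nabla$ is bijective, the subsheaf
$\Omega^1_{S^o}\ot\cH^{1,0}=f_*\Omega^2_{U^o}$ maps isomorphically onto
$\cQ$. Restriction to $S^o$ thus defines
\[
\theta:\bH^1(C,\cH^{1,0}\to\Omega^1_C(\log T)\ot\cH)=H^0(C,\cQ)
\lra H^0(U^o,\Omega^2).
\]
By GAGA the same map is obtained in the Zariski topology, so its image
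consists of algebraic forms. A form in the image is \emph{good} if its class
is killed by the residue map
$H^2(U^o,\C)\to H^3(V,U^o;\C)\cong H_1(D,\C)$. We denote the space of good
forms by $\Lambda$; it is the space $\Lambda^1(\ol U)$ of \cite{A1}.

\begin{prop}\label{good}
The form $\omega$ of Prop.~\ref{key} depends only on the class $c$ of
$\alpha$, and $c\mapsto\omega$ is an isomorphism $F^1H\cong\Lambda$.
In particular good forms are holomorphic on $V$.
\end{prop}
\begin{proof}
We begin with the usual interpretation of the source of $\theta$
(cf.\ \cite[\S5]{SZ}). Put $\cK=\Omega^{\bullet\ge1}_{X'}(\log Z)$, so that
$\bH^2(X',\cK)=F^1H^2(U,\C)$ by \cite[(3.2.13)]{D}. Apply $Rf_*$ to the part
of \eqref{gm} in degrees $\ge1$. As $\nabla$ is injective on $\cH^{1,0}$, we
get $R^1f_*\cK=\Omega^1_C(\log T)$ and an exact sequence
\[
0\lra\cQ\lra R^2f_*\cK\lra R^1f_*\Omega^1_f .
\]
The last term is a line bundle, and over $S$ the last map is integration
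along the fibers. Since $T\neq\emptyset$, the sheaf $\Omega^1_C(\log T)$ has
no higher cohomology on $C$ or on $S^o$. Hence the sections of $R^2f_*\cK$
over $C$ and over $S^o$ are $\bH^2(X',\cK)$ and $\bH^2(U^o,\cK)$. It follows
that
\[
H^0(C,\cQ)=\{u\in F^1H^2(U,\C)\mid u|_{X_t}=0\text{ for }t\in S\},
\]
and that $\theta(u)$ is the unique holomorphic $2$-form having the same image
as $u$ in $\bH^2(U^o,\cK)$. In particular its class is $u|_{U^o}$.

Additive fibers are simply connected, so the localization sequence reads
$H^2(X)\to H^2(U)\to H_1(D)$. By strictness of the Hodge filtration,
$\theta(u)$ is therefore good exactly when $u$ comes from
$F^1H^2(X,\C)=(\NF\ot\C)\oplus F^1H$. An element of $\NF\ot\C$ of degree zero
on $X_t$ is a combination of fiber components, and restricts to zero on $U$.
So $c\mapsto\theta(c|_U)$ maps $F^1H$ onto $\Lambda$. It is injective because
the kernel of $H^2(X)\to H^2(U^o)$ lies in $\NF$.

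By the Dolbeault resolution, $\bH^2(U^o,\cK)$ is the space of closed forms of
type $(2,0)+(1,1)$ modulo differentials of $(1,0)$-forms. The equation
$\alpha=\omega+d\eta$ thus says that $\theta(c|_U)=\omega$.
\end{proof}

\section{Computation of the regulator}\label{comp-sect}
The setting remains that of \S\ref{not-sect}.

\subsection{Thimbles}
Take a path in $B$ with end points in $T_m$ and interior in $S^o$, and a flat
family of classes in $H_1(X_t,\Z)$ along its interior. The family sweeps out
a class in $H_2(V,D)$, called a \emph{thimble}. Let $\bE(V,D)$ be the
$\Q$-span of the thimbles, and let $\bE(V)$ be the kernel of
$\partial:\bE(V,D)\to H_1(D)$. This kernel lies in $H_2(V)/\Image H_2(D)$, so
it maps to $H_2(X)/\NF$.

\begin{lem}\label{thimble}
The maps $\bE(V,D)\to H_1(D)$ and $\bE(V)\to H_2(X)/\NF$ are surjective.
\end{lem}
\begin{proof}
Let $W=B$ if $B\ne C$, and otherwise let $W$ be $B$ minus a point of $S^o$.
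Put $Y=f^{-1}(W)$. Let $N$ be a union of small closed discs about the points
of $T_m$, so that $f^{-1}(N)$ retracts by deformation onto $D$. The surface
$W-\mathrm{int}\,N$ is connected and has at least one puncture. It retracts
by deformation onto the union $G$ of $\partial N$ and finitely many disjoint
arcs with ends on $\partial N$, and $f$ is a fiber bundle over it. Excision
gives
\begin{equation}\label{arcs}
H_2(Y,D)\cong H_2(Y,f^{-1}N)\cong H_2(f^{-1}G,f^{-1}\partial N)
\cong\bigoplus_{\text{arcs}}H_1(X_t),
\end{equation}
with one point $t$ on each arc. Prolonging the arcs to the centers of the
discs, we see that $H_2(Y,D)$ is spanned by thimbles.

For the first map it is now enough that $H_1(D)\to H_1(Y)$ be zero. The group
$H_1(D)$ is spanned by specializations of cycles on nearby smooth fibers, and
$H_1(X_t)\to H_1(Y)$ is invariant under monodromy. If the latter map were
nonzero, then by duality the monodromy would fix a primitive cycle on $X_t$.
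Taking it as first basis vector makes $\tau$ well defined modulo $\Z$. Then
$e^{2\pi i\tau}$ is a bounded holomorphic function on $W-T_m$, hence
constant. This is impossible since $j$ is not constant.

For the second map, represent an element of $H_2(X)/\NF$ by a class
orthogonal to $\NF$. Its image in $H_2(X,Y)\cong H^2(X-Y)$ consists of its
intersection numbers with the components of $X-Y$, which are zero. So it
comes from $H_2(Y)$, and hence from $\bE(V)$.
\end{proof}

\subsection{The elements $\xi_\gamma$ and the extra term}
Each component $\wt D_k\cong\bP^1$ of $\wt D$ has two points lying over
nodes. Choose a coordinate $g_k$ with its zero and pole at these points.
A class $\gamma\in H_1(D)$ is represented by a unique cycle
$\sum m_k\gamma_k$ as in \S\ref{reg-sect}, and we put
\[
\xi_\gamma=\sum m_k[g_k,D_k]\in H^3_\cM(X,\Q(2)).
\]
As in \cite{A1}, we now write $\reg(\xi_\gamma)$ for the component of the
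regulator in $\Ext^1_\MHS(\Q,H(2))$.

A good form $\omega$ has integral zero on chains in $D$, so it defines a
class $[\omega]\in H^2(V,D;\C)$. Its class in $F^1H^2(V,\C)$ has a unique
lift $\omega_{V,D}\in F^1H^2(V,D;\C)$, since $F^1H^1(D,\C)=0$. The
\emph{extra term} of \cite[\S3.3]{A1} is the difference
\[
\ex_D(\omega)=[\omega]-\omega_{V,D}\in H^1(D,\C)\subset H^2(V,D;\C),
\]
where the inclusion is dual to the surjection $\partial$ of
Lem.~\ref{thimble}.

\subsection{The formula}
\begin{thm}[{cf.\ \cite[Thm.~4.4]{A1}}]\label{main}
Let $f:X\to C$ be as in \S\ref{not-sect}, and define
$\Phi:\bE(V)\to\Hom(\Lambda,\C)$ by
$\Phi(\Delta)(\omega)=\int_\Delta\omega$.
\begin{enumerate}
\item[\rm(1)] There is a canonical isomorphism
$\Ext^1_\MHS(\Q,H(2))\cong\Coker\,\Phi$.
\item[\rm(2)] Every $\gamma\in H_1(D)$ is the boundary of some
$\Gamma\in\bE(V,D)$, and for each such $\Gamma$,
\[
\reg(\xi_\gamma)=\pm\Bigl[\omega\longmapsto\int_\Gamma\omega\Bigr]
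\in\Hom(\Lambda,\C)/\Image\Phi .
\]
\item[\rm(3)] $\ex_D(\omega)=0$ for all $\omega\in\Lambda$. Thus the integral
in {\rm(2)} is also equal to
$\int_\Gamma\omega_{V,D}=\int_\Gamma\omega-\int_\gamma\ex_D(\omega)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\omega\in\Lambda$ correspond to $c\in F^1H$ under Prop.~\ref{good}, and
write $\alpha|_V=\omega+d\eta$ with $\alpha$ representing $c$.

(1) By \eqref{ext}, $\Ext^1_\MHS(\Q,H(2))$ is the cokernel of
$H_2(X)/\NF\to\Hom(F^1H,\C)$. The forms $\alpha$ and $\omega$ have the same
periods on $H_2(V)$, and $\bE(V)$ maps onto $H_2(X)/\NF$ by
Lem.~\ref{thimble}. So this cokernel is $\Coker\,\Phi$.

(2) The class $\Gamma$ exists by Lem.~\ref{thimble}. Represent it by a chain
in $V$. After adding a chain in $D$, which does not change
$\int_\Gamma\omega$, its boundary is the cycle $\sum m_k\gamma_k$. Now apply
Thm.~\ref{levine} and Lem.~\ref{stokes}.

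(3) Write $A^\bullet$ for smooth forms. The group $H^2(X,D;\C)$ is computed
by the total complex of
$A^\bullet(X)\to A^\bullet(\wt D)\to\C^{\{\text{nodes}\}}$, where the last map
takes the difference of the values of a function on the two branches. The
filtration by type induces the Hodge filtration. Since
$\nu^*\alpha=d\nu^*\eta$, the triple $(\alpha,\nu^*\eta,0)$ is a cocycle in
$F^1$. On $V$ it differs from $(\omega,0,0)$ by the coboundary
$(d\eta,\nu^*\eta,0)$. Hence $[\omega]$ is the restriction of a class in
$F^1H^2(X,D;\C)$, and $[\omega]=\omega_{V,D}$.
\end{proof}

\section{Example : the surfaces $3y^2+x^3+(3x+4t^l)^2=0$}\label{ex-sect}
Let $l>1$ be prime to $6$, and let $f:X\to\bP^1$ be the relatively minimal
elliptic surface with the equation in the title. It is defined over $\Q$.
The fiber $X_1$ is the nodal cubic $3y^2+(x+1)(x+4)^2=0$. The function
$y/(x+4)$ is a coordinate on its normalization, with values $\pm1$ over the
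node. Hence
\[
\xi=\Bigl[\frac{y-(x+4)}{y+(x+4)},X_1\Bigr]
\]
is an element defined over $\Q$, equal to $\xi_\gamma$ for a generator
$\gamma$ of $H_1(X_1,\Z)$. We recover \cite[Cor.~5.3]{A1}. The thimbles and
the positivity argument are Asakura's; a count of degrees replaces his
calculation of the good forms.

\subsection{Invariants of $X$}
With $s=t^l$ and $v=x+3$, the equation becomes
\[
-3y^2=v^3-3(9-8s)v+2(8s^2-36s+27).
\]
The cubic has discriminant $6912s^3(1-s)$, and
\begin{gather*}
j=\frac{27(9-8s)^3}{s^3(1-s)}=1728+\frac{27(8s^2-36s+27)^2}{s^3(1-s)},\\
\frac{dj}{ds}=-\frac{27(9-8s)^2(8s^2-36s+27)}{s^4(1-s)^2}.
\end{gather*}
From these formulas we read off the following.
\begin{itemize}
\item The singular fibers are $\mathrm I_{3l}$ at $t=0$, $\mathrm I_1$ at
each $l$-th root of unity, and an additive fiber at $\infty$.
\item $\deg\cH^{0,1}=-\lceil l/3\rceil$, so $X$ has geometric genus
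$p_g=\lfloor(l-1)/3\rfloor$.
\item If $X_\infty$ has $r$ components, the Euler number of $X$ is $4l+r+1$
and $\dim\NF=3l+r$. As $b_1(X)=0$, we get $\dim H=l-1$ and
$h:=\dim F^1H=l-1-p_g$.
\item On $S$ the map $j$ has ramification index $3$ over $0$, index $2$ over
$1728$, and no other ramification. The same holds for the modular function
$j(\tau)$, so $d\tau$ has no zero on $S$. Hence $B=\bA^1$.
\end{itemize}

\subsection{The good forms}
Put $\omega_n=t^{n-1}dt\wedge dx/y$. The line bundle $f_*\Omega^2_X$ has
degree $p_g-1$ and is generated by $\omega_1$ over $\bA^1$. So
$\omega_1,\dots,\omega_{p_g}$ are holomorphic on $X$.

\begin{lem}
The forms $\omega_1,\dots,\omega_h$ are a basis of $\Lambda$.
\end{lem}
\begin{proof}
Let $m$ be the order of vanishing of $\ol\nabla$ at $\infty$, and put
$\cL=\cH^{1,0}(m\cdot\infty)$. Then $\ol\nabla$ maps $\cL$ isomorphically
onto $\Omega^1_{\bP^1}(\log T)\ot\cH^{0,1}$, so $\deg\cL=l-(p_g+1)=h$.

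Near $\infty$, a form in the image of $\theta$ is $\beta-\nabla\mu$, where
$\beta$ is a section of $\Omega^1_{\bP^1}(\log T)\ot\cH$ and $\mu$ is the
section of $\cL$ for which $\ol\nabla\mu$ is the $\cH^{0,1}$-part of $\beta$.
Since $\nabla$ has a logarithmic pole, this form is a section of
$\Omega^1_{\bP^1}(\log\infty)\ot\cL$ near $\infty$. A good form is also
holomorphic on $V$, so it is a global section of this line bundle. The bundle
has degree $h-1$ and is generated by $\omega_1$ over $\bA^1$. Its sections
are therefore spanned by $\omega_1,\dots,\omega_h$, and $\dim\Lambda=h$ by
Prop.~\ref{good}.
\end{proof}

\subsection{Periods and the real regulator}
For $0<t<1$ the cubic $x^3+(3x+4t^l)^2$ has real roots $x_1<x_2<x_3$. The
last two meet at $t=0$ and the first two at $t=1$. The cycles lying over
$[x_1,x_2]$ and $[x_2,x_3]$ form a basis of $H_1(X_t,\Z)$. Let $\Delta$ and
$\Gamma$ be their respective thimbles over $[0,1]$. Then $\partial\Delta$
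generates $H_1(X_0,\Z)$ and $\partial\Gamma$ generates $H_1(X_1,\Z)$. The
function $y$ is imaginary on the first cycle and real on the second. With
suitable orientations we have $\int_\Delta\omega_n=iI_n$ and
$\int_\Gamma\omega_n=J_n$, where
\[
I_n=2\int_0^1t^{n-1}\!\int_{x_1}^{x_2}\frac{dx}{|y|}\,dt>0,\qquad
J_n=2\int_0^1t^{n-1}\!\int_{x_2}^{x_3}\frac{dx}{|y|}\,dt>0 .
\]

Let $\zeta=e^{2\pi i/l}$, and let $\sigma$ be the automorphism
$t\mapsto\zeta t$ of $X$, so that $\sigma^*\omega_n=\zeta^n\omega_n$. In
\eqref{arcs} we may take the arcs along the segments $[0,\zeta^k]$. Hence the
$\sigma^k_*\Delta$ and $\sigma^k_*\Gamma$, $k\in\Z/l$, form a basis of
$\bE(V,D)$. Having odd order, $\sigma$ acts trivially on
$H_1(X_0,\Z)\cong\Z$. Therefore
\begin{equation}\label{EV}
\bE(V)=\Bigl\{\sum a_k\sigma^k_*\Delta\Bigm|a_k\in\Q,\ \sum a_k=0\Bigr\}.
\end{equation}

\begin{thm}\label{ex-thm}
There is an $\R$-linear isomorphism
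\[
\Ext^1_{\R\text{-}\MHS}(\R,H\ot\R(2))\cong\C^{(l-1)/2-p_g}
\]
which sends the real regulator of $\xi$ to
$\pm\bigl(J_n/I_n+J_{l-n}/I_{l-n}\bigr)_{p_g<n<l/2}$.
\end{thm}
\begin{proof}
By Thm.~\ref{main}, the group on the left is $\Hom(\Lambda,\C)$ modulo the
real span of $\Image\Phi$, and the regulator is $\omega_n\mapsto\pm J_n$. By
\eqref{EV}, that span consists of the functionals $\omega_n\mapsto iI_nz_n$,
where $z_n=\sum a_k\zeta^{kn}$ with $a_k\in\R$ and $\sum a_k=0$. By Fourier
inversion, the only constraints on the $z_n$ are $z_{l-n}=\ol{z_n}$. For
$0<n<l/2$, we have $l-n\le h$ exactly when $n>p_g$. So the span is the kernel
of the surjection
\[
\phi\longmapsto\Bigl(\phi(\omega_n)/I_n
+\ol{\phi(\omega_{l-n})}/I_{l-n}\Bigr)_{p_g<n<l/2}.\qedhere
\]
\end{proof}

\begin{cor}
The real regulator of $\xi$ has nonzero image in
$\Ext^1_{\R\text{-}\MHS}(\R,(H^2(X)/\NS(X)_\Q)\ot\R(2))$. Hence $\xi$ is
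regulator indecomposable.
\end{cor}
\begin{proof}
Since $p_g<(l-1)/2$ and all $I_n$, $J_n$ are positive, the vector in
Thm.~\ref{ex-thm} is nonzero. It remains to see that $\NS(X)_\Q=\NF$. This is
due to Stiller \cite{St1}, and can be checked as follows. The surjection
$\bE(V)\to H_2(X)/\NF$ is bijective, as both sides have dimension $l-1$. By
\eqref{EV}, the eigenvalues of $\sigma$ on $H$ are thus the $l$-th roots of
unity other than $1$, each occurring once. Suppose that the $\sigma$-stable
$\Q$-subspace $H\cap\NS(X)_\Q$ is nonzero. Its complexification then contains
the eigenlines of all primitive $d$-th roots of unity, for some divisor
$d\ge5$ of $l$. One of them is spanned by the class of $\omega_{l/d}$. This
class has type $(2,0)$ because $l/d\le(l-1)/3$, a contradiction.
\end{proof}

\end{document}
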